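\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title{Cut algebras of $K_4$-minor free graphs are Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engstr\"om proved that the cut ideals generated by quadrics are those of the $K_4$-minor free graphs. The stronger Koszul property has been known only for special families, most recently for cycles and ring graphs.

We prove that the cut algebra of every $K_4$-minor free graph is Koszul, using a cellular resolution for series compositions.

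We also show that cut ideals of graphs of treewidth at most three are generated by quadrics and quartics, as predicted by the $K_5$-conjecture of Sturmfels and Sullivant. For graphs with a vertex on all cycles we construct quadratic Gr\"obner bases.
\end{abstract}

\section{Introduction}

This paper is about the toric ideals that Sturmfels and Sullivant \cite{SS} attached to the cuts of a graph. Generators of these ideals are Markov moves in the sense of Diaconis and Sturmfels \cite{DiS}: they change a sample of cuts while preserving how often each edge is cut. A small example shows the phenomenon that all our proofs have to control.

\begin{example}
\emph{Put a coin on each vertex of the path $a-c-b$ and toss the coins four times. Suppose we are told only that each edge had different faces at its ends twice. The number of tosses in which $a$ and $b$ differed is then 0, 2 or 4. The move}
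\[ q_{abc\mid\emptyset}\,q_{ab\mid c}-q_{a\mid bc}\,q_{b\mid ac} \]
\emph{takes us from each of these values to the next. It is also exactly the relation that appears when the edge $ab$ is deleted from a triangle.}
\end{example}

\begin{definition}
Let $G$ be a connected graph and $\K$ a field. A \emph{cut} is an unordered partition of $V(G)$ into two possibly empty parts. We identify it with the vector $\delta\in\{0,1\}^{E(G)}$ that is 1 on the edges between the parts. The \emph{cut ideal} $I_G$ is the kernel of
\[ \K[q]\to\K[s,t],\qquad q_\delta\mapsto\prod_{\delta(e)=1}s_e\prod_{\delta(e)=0}t_e, \]
and the \emph{cut algebra} is $R_G=\K[q]/I_G$.
\end{definition}

Engstr\"om \cite{E} proved that $I_G$ is generated by quadrics precisely when $G$ has no $K_4$-minor. A standard graded algebra is \emph{Koszul} if $\K$ has a linear free resolution over it. Quadratic generation is equivalent to linearity of the first two steps of that resolution, and we show that all steps are linear.

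\medskip\noindent
{\bf Theorem A.} \emph{Over any field, $R_G$ is Koszul if and only if $G$ has no $K_4$-minor.}
\medskip

The graphs without $K_4$-minors are those of treewidth at most two. Our second result goes one step further.

\medskip\noindent
{\bf Theorem B.} \emph{If $G$ has treewidth at most three, then $I_G$ is generated by quadrics and quartics.}
\medskip

A quadratic Gr\"obner basis implies the Koszul property, and we find one for a large subclass.

\medskip\noindent
{\bf Theorem C.} \emph{Suppose that $G$ is obtained by gluing, along vertices and edges, graphs that each have a vertex on all of their cycles. Then $I_G$ has a quadratic Gr\"obner basis.}
\medskip

Several special cases were known. Shibata \cite{Sh} found quadratic Gr\"obner bases for graphs without $K_4$- and $C_5$-minors. Nagel and Petrovi\'c \cite{NP} stated the same for ring graphs, but Sakamoto \cite{Sa} found an error in a result they used for cycles, and he settled cycles of length at most seven. Ohsugi \cite{O2} recently proved the statement for all cycles, and hence for ring graphs. To our knowledge, these graphs and their clique sums are the previously known Koszul cases. Theorem C contains them. It also covers all subdivisions of $K_{2,n}$ and of books; for the latter, Brennan and Chen \cite{BC} had proved quadratic generation.

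Conjecture 3.6 of \cite{SS} says that the cut ideals generated in degree at most four are those of the $K_5$-minor free graphs. Kr\'al', Norine and Pangr\'ac \cite{KNP} proved the degree bound for $K_4$-minor free graphs with a universal vertex added. Those graphs have treewidth at most three, so Theorem B contains their bound.

We leave two problems open: Conjecture 3.6 in general, and whether every $K_4$-minor free graph has a quadratic Gr\"obner basis. A triangle with each edge replaced by two paths of length two is covered by Theorem A but not by Theorem C.

Theorems B, A and C are Corollaries \ref{cor:B}, \ref{cor:A} and \ref{cor:C}. The idea of following a height along a sequence of moves is from \cite{E}, and was developed further in \cite{EKS}.

\subsection{Basic notions and known results}

All graphs are connected. Loops and parallel edges do not affect $I_G$. The \emph{fiber} $(x,k)$ is the set of unordered lists of $k$ cuts with sum $x$. The non-empty fibers form a basis of $R_G$, multiplied by addition. A \emph{swap} replaces two cuts of a list by two cuts with the same sum, so swaps are the quadratic moves. We use two facts.

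\begin{itemize}
\item[(F1)] If $G$ is glued from $G_1$ and $G_2$ along a complete graph on one, two or three vertices, then $I_G$ is generated by quadrics and by degree-preserving lifts of generators of $I_{G_1}$ and $I_{G_2}$. The same holds for Gr\"obner bases \cite[Theorem 2.1]{SS}. Moreover, $I_{K_3}=0$, the ideal $I_{K_4}$ is generated by a quartic, and $I_G$ is not generated by quadrics if $G$ has a $K_4$-minor \cite{SS}.

\item[(F2)] Let $G$ be simple of treewidth at most three, and let $x\in\Z^{E(G)}$. The fiber $(x,k)$ is non-empty if and only if $0\le x_g\le k$ for all edges $g$, the sum of $x$ over every cycle is even, and
\begin{equation}\label{eq:cycle}
\sum_{g\in F}(k-x_g)+\sum_{g\in C\setminus F}x_g\ \ge\ k
\end{equation}
for every cycle $C$ and every $F\subseteq C$ of odd size.
\end{itemize}

Fact (F2) combines two results. Barahona and Mahjoub \cite{BM} described the cut polytopes of $K_5$-minor free graphs by these inequalities. Ohsugi \cite{O1} proved that normality of $R_G$ is preserved by minors and by the gluings in (F1), and $R_{K_4}$ is normal. Note that the parity condition makes the slack in \eqref{eq:cycle} even.

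\section{Heights and deletion of edges}

\begin{definition}
Let $a,b$ be distinct vertices of $G$. The \emph{height} of a list of cuts is the number of its members that separate $a$ from $b$. The set of heights in the fiber $(x,k)$ is denoted $H(x,k)$.

We say that $(G,a,b)$ has the \emph{swap property} if, whenever $h<h'$ are in $H(x,k)$, some list of height $h$ in this fiber is turned into a list of height $h+2$ by one swap.
\end{definition}

All heights in a fiber have the parity of the sum of $x$ over a path from $a$ to $b$. So a swap changes the height by $0$ or $\pm2$, and the swap property holds whenever $I_G$ is generated by quadrics. The swap property implies that $H(x,k)$ is a progression with difference two.

\begin{theorem}\label{thm:swap}
If $G+ab$ has treewidth at most three, then $(G,a,b)$ has the swap property.
\end{theorem}

\begin{proof}
We may assume that $G$ is simple. If $ab$ is an edge of $G$ there is nothing to prove, so assume it is not. Then $G+ab$ is a spanning subgraph of a graph $T$ that is a triangle or a 3-tree. We use induction on the number of vertices, and then on the number of edges of $T$ missing from $G+ab$. Fix $h<h'$ in $H(x,k)$.

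{\bf No edge is missing:} If $T$ has at most four vertices, then $I_G$ is generated by quadrics by (F1). Otherwise $T$ has two non-adjacent vertices of degree three whose neighborhoods are triangles. One of them, $v$, is neither $a$ nor $b$. Let $\tau$ be its triangle, let $T_1=T-v$, and let $T_2$ be the complete graph on $\tau$ and $v$.

Since $I_{K_3}=0$, the multiset of restrictions of a list to $\tau$ is determined by its length and its sums on the three edges of $\tau$. Lists on $T_1$ and $T_2$ can be glued when these multisets agree. By induction there is a list $\Lambda_1$ of height $h$ in the restricted fiber on $T_1-ab$, with a swap to height $h+2$.

If $ab$ is not an edge of $\tau$, glue $\Lambda_1$ to the restriction to $T_2$ of any list in the fiber. The swap preserves the pair of restrictions to $\tau$, so it extends to $G$.

If $\tau=abc$, there is also a list $\Lambda_2$ of height $h$ in the restricted fiber on $T_2-ab$, with a swap to height $h+2$. On $\tau$, both swaps must replace $abc\mid\emptyset$ and $ab\mid c$ by $a\mid bc$ and $b\mid ac$. Hence the swapped pairs can be glued, and so can the remaining $k-2$ cuts.

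{\bf An edge $f$ is missing:} Suppose first that $x_g\in\{0,k\}$ for some edge $g$ of $G$. If $x_g=k$, take an end of $g$ other than $a$ and $b$, and move it to the opposite part in every cut. This preserves heights and swaps, and makes $x_g=0$. The fiber is then a fiber of $G/g$, and we are done by induction. So assume that $0<x_g<k$ for every edge $g$ of $G$.

Put $e=ab$. By (F2) for $G+e$ we have $h+2\in H(x,k)$. Let $\Pi$ be the set of pairs $(y,z)$ for which $x$, extended by $y$ on $e$ and $z$ on $f$, has a non-empty fiber in $G+e+f$. By (F2), $\Pi$ is cut out of a coset of $(2\Z)^2$ by inequalities. Each of them either involves at most one of $y$ and $z$, or is an inequality \eqref{eq:cycle} for a cycle through both $e$ and $f$. If $(h,z)$ and $(h+2,z)$ lie in $\Pi$ for some $z$, then the swap property of $(G+f,a,b)$ gives the required swap.

Suppose not. Choose $(h,z)$ and $(h+2,z')$ in $\Pi$ with $|z'-z|$ minimal, and let $\epsilon$ be the sign of $z'-z$. The points $(h,z+2\epsilon)$ and $(h+2,z)$ are not in $\Pi$, but they satisfy all inequalities in at most one variable. So each of them violates an inequality \eqref{eq:cycle} for a cycle through $e$ and $f$.

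Slacks are even, so both of these inequalities are tight at $(h,z)$. Both hold at $(h+2,z')$. It follows that the coefficients of the two variables are $(1,-\epsilon)$ in the first inequality and $(-1,\epsilon)$ in the second.

Add the two equalities at $(h,z)$. The terms of $e$ add up to $k$, as do those of $f$, and the right hand side is $2k$. All other terms therefore vanish. The cycles have at least three edges, so $x_g\in\{0,k\}$ for some edge $g$ of $G$. This is a contradiction.
\end{proof}

\begin{corollary}[Theorem B]\label{cor:B}
If $G$ has treewidth at most three, then $I_G$ is generated by quadrics and quartics.
\end{corollary}

\begin{proof}
Lists of the same height in a fiber of $G$ lie in the same fiber of $G+ab$. So if $(G,a,b)$ has the swap property, then $I_G$ is generated by $I_{G+ab}$ and quadrics.

We may assume that $G$ is a spanning subgraph of a triangle or a 3-tree $T$. Delete the extra edges one at a time. By Theorem \ref{thm:swap}, $I_G$ is generated by $I_T$ and quadrics. By (F1), $I_T$ is generated by quadrics and quartics.
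\end{proof}

Starting from a 2-tree instead gives a new proof of Engstr\"om's theorem.

\section{Decompositions of networks and resolutions}

Let $L$ be a finitely generated graded module over a standard graded algebra $A$. Let $t_j(L)$ be the top degree of $\operatorname{Tor}^A_j(L,\K)$, and put $\reg_AL=\sup_j(t_j(L)-j)$. Thus $A$ is Koszul when $\reg_A\K=0$. For multigradings these notions refer to the total degree $|\cdot|$. We use three standard facts.

\begin{itemize}
\item[(R1)] If $\cdots\to L_1\to L_0\to L\to0$ is exact, then $t_j(L)\le\max_i t_{j-i}(L_i)$. Hence $\reg L\le\sup_i(\reg L_i-i)$ \cite[Lemma 2.9]{CDR}.
\item[(R2)] If $B$ is a quotient of $A$ with $\reg_AB\le1$, then $\reg_BL\le\reg_AL$ for every $B$-module $L$. In particular, $B$ is Koszul if $A$ is \cite[Proposition 3.3]{CDR}.
\item[(R3)] If $A$ is Koszul and $A\to B$ is a graded retraction onto a subalgebra, then $\reg_AB=0$ \cite[Section 1]{OHH}.
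\end{itemize}

\begin{definition}
Let $A$ and $B$ be standard $\N^r$-graded, that is, generated in the degrees $\mathbf e_1,\ldots,\mathbf e_r$. An $\N^r$-graded $A$-module $L$ is \emph{linear} if it is finitely generated and $\reg_AL\le0$. For $w\in\N^r$ and a $B$-module $L'$, put
\[ L\langle w\rangle=\bigoplus_{d\in\N^r}L_{d+w},\qquad L\circ L'=\bigoplus_{d\in\N^r}L_d\otimes L'_d. \]
The second is a module over the standard $\N^r$-graded algebra $A\circ B$.
\end{definition}

The following lemma is a variant of results on diagonal subalgebras by Conca, Herzog, Trung and Valla \cite{CHTV} and by Blum \cite{Bl}. The proof follows their method.

\begin{lemma}\label{lem:segre}
Let $A$ and $B$ be Koszul, and let $L$ and $L'$ be linear. Then $L\langle w\rangle$ is linear, $A\circ B$ is Koszul, and $L\circ L'$ is linear.
\end{lemma}

\begin{proof}
For the first claim it is enough to take $w=\mathbf e_i$. The ideal $\mathfrak m_i$ generated by $A_{\mathbf e_i}$ has regularity at most one, by (R3). The $j$th module in the minimal resolution of $L$ is a sum of modules $A(-u)$ with $u\in\N^r$ and $|u|=j$. Keep only the degrees with positive $i$th coordinate. This is exact, and it turns $A(-u)$ into $A(-u)$ or $\mathfrak m_i(-u)$. By (R1) the truncation of $L$ has regularity at most one, so $L\langle\mathbf e_i\rangle$ is linear.

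Now consider the $\N^{2r}$-graded Koszul algebra $C=A\otimes B$. Let $\Delta$ be the exact functor that keeps the degrees $(d,d)$, so that $\Delta C=A\circ B$. For $u,v\in\N^r$ with coordinatewise maximum $w$, we claim that
\begin{equation}\label{eq:diag}
t_j\bigl(\Delta C(-u,-v)\bigr)\le j+|w|
\end{equation}
over $A\circ B$. The module in \eqref{eq:diag} is $\Delta$ applied to $C\langle w-u,w-v\rangle(-w,-w)$. By the first claim, this $C$-module has a resolution whose $i$th term is a sum of modules $C(-w-u',-w-v')$ with $u',v'\in\N^r$ and $|u'|+|v'|=i$. After applying $\Delta$, the term with $i=0$ is free and generated in degree $|w|$. By induction on $j$, the terms with $i\ge1$ have $t_{j-i}\le(j-i)+|w|+i$. So (R1) gives \eqref{eq:diag}.

Finally, apply $\Delta$ to the minimal resolution of the linear $C$-module $L\otimes L'$. By \eqref{eq:diag} the $i$th term gets regularity at most $i$, so $L\circ L'$ is linear. The case $L=L'=\K$ shows that $A\circ B$ is Koszul.
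\end{proof}

A \emph{network} is a graph with two terminals, built from single edges by series and parallel compositions. If $N$ is a network with terminals $a$ and $b$, then $N+ab$ has treewidth at most two, so Theorem \ref{thm:swap} applies.

\begin{definition}
For a network $N$, let $S(N)=R_{N+ab}$. It has the basis $(x,k,h)$ with $h\in H(x,k)$, and we give this element the bidegree $(k-h,h)$.

Let $M(N)$ be the $S(N)$-module with basis all $(x,k,h)$ such that both $h-1$ and $h+1$ are in $H(x,k)$. We give this element the bidegree $(k-h-1,h-1)$. The action is by addition.

The network is \emph{good} if $S(N)$ is Koszul and $M(N)$ is linear.
\end{definition}

\begin{lemma}\label{lem:delete}
If $N$ is good, then $R_N$ is Koszul and $\reg_{R_N}L\le\reg_{S(N)}L$ for every $R_N$-module $L$.
\end{lemma}

\begin{proof}
Each $H(x,k)$ is a progression with difference two. So the map $(x,k,h)\mapsto(x,k,h+1)-(x,k,h-1)$ gives an exact sequence
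\[ 0\to M(N)(-2)\to S(N)\to R_N\to0. \]
Hence $\reg_{S(N)}R_N\le1$, and (R2) applies.
\end{proof}

\begin{lemma}\label{lem:parallel}
A single edge is good, and a parallel composition of good networks is good.
\end{lemma}

\begin{proof}
For an edge, $S$ is a polynomial ring and $M=0$. In a parallel composition $N$ of $N_1$ and $N_2$, the set of heights of a fiber is the intersection of the sets of heights on the two sides. Thus $S(N)=S(N_1)\circ S(N_2)$ and $M(N)=M(N_1)\circ M(N_2)$, and Lemma \ref{lem:segre} applies.
\end{proof}

\begin{theorem}\label{thm:series}
A series composition of good networks is good.
\end{theorem}

\begin{proof}
Let $N_1$ have terminals $a,c$, let $N_2$ have terminals $c,b$, and let $N$ be their composition. Write $H_1$, $H_2$ and $H$ for the three sets of heights.

{\bf Main idea:} We work over the cut algebra $S'$ of $N+ac+cb+ab$. To each basis element of $M(N)$ we attach a contractible complex that records the ways of realizing it by a swap. These complexes form a cellular resolution, in the spirit of \cite{BS}, by linear $S'$-modules. At the end we delete the edges $ac$ and $cb$.

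{\bf Linear modules from bricks:} The \emph{type} of a cut is its pair of values on $ac$ and $cb$. For a vector $m=(m_{00},m_{11},m_{10},m_{01})\in\N^4$ counting types, put
\[ h_1(m)=m_{10}+m_{11},\qquad h_2(m)=m_{01}+m_{11},\qquad h(m)=m_{10}+m_{01}. \]
A basis of $S'$ is given by the triples $(x_1,x_2,m)$ with $h_i(m)\in H_i(x_i,|m|)$ for $i=1,2$. In other words,
\[ S'=S(N_1)\circ R_{K_3}\circ S(N_2), \]
where the polynomial ring $R_{K_3}$ is bigraded by $(|m|-h_i(m),h_i(m))$ in the product with $S(N_i)$. By Lemma \ref{lem:segre}, used twice, $S'$ is Koszul.

A \emph{brick} is a set $F=F_1\times F_2\subseteq\{0,\ldots,d\}^2$ in which each $F_i$ has the form $\{f\}$ or $\{f-1,f+1\}$. Let $B_d(F)$ be the $S'$-module, graded by $|m|$, with basis all $(x_1,x_2,m)$ such that $m\in\N^4$ and
\begin{equation}\label{eq:brick}
(h_1(m),h_2(m))+F\ \subseteq\ H_1(x_1,|m|+d)\times H_2(x_2,|m|+d).
\end{equation}
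Then $B_d(F)=L_1\circ R_{K_3}\circ L_2$. Here $L_i=S(N_i)\langle d-f,f\rangle$ if $F_i=\{f\}$, and $L_i=M(N_i)\langle d-f-1,f-1\rangle$ if $F_i=\{f-1,f+1\}$. By Lemma \ref{lem:segre}, every $B_d(F)$ is linear.

{\bf A complex for each degree:} Fix $x=(x_1,x_2)$, $k$ and $h$ with $1\le h\le k-1$, and put $Q=H_1(x_1,k)\times H_2(x_2,k)$. In the coordinates $(p,r)=(m_{11},m_{10})$, the vectors $m\in\N^4$ with $|m|=k-2$ and $h(m)=h-1$ are the vertices of the square grid
\[ \Gamma=[0,k-h-1]\times[0,h-1]. \]
Define $\pi$ on all of $\Z^2$ by $\pi(p,r)=(p+r+1,\ p-r+h)$. On $\Gamma$ we have $\pi(m)=(h_1(m)+1,h_2(m)+1)$.

Call $y\in\Z^2$ a \emph{node} if $\pi(y)\in Q$. Call it a \emph{center} if two adjacent corners of the square $\pi(y)+\{-1,1\}^2$ are in $Q$. Let $Y$ be the set of nodes and centers. Let $X$ consist of the cells of $\Gamma$ that have all their vertices in $Y$.

\emph{The complex $X$ is non-empty if and only if $h\pm1\in H(x,k)$.} Add two types to a vertex $m$ of $\Gamma$. The resulting heights are as follows.
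\[
\begin{array}{c|c|c}
\text{added types}&(h_1,h_2)&\text{height in }N\\ \hline
00,\,11&\pi(m)&h-1\\
00,\,00\ \text{ or }\ 11,\,11&\pi(m)\mp(1,1)&h-1\\
10,\,01&\pi(m)&h+1\\
10,\,10\ \text{ or }\ 01,\,01&\pi(m)\pm(1,-1)&h+1
\end{array}
\]
So $m\in Y$ exactly when $m$ can be completed to both heights $h-1$ and $h+1$ in the fiber $(x,k)$. This proves one direction. If both heights occur, Theorem \ref{thm:swap} gives a swap between them, and the types of the $k-2$ untouched cuts give a vertex of $X$.

\emph{If $X$ is non-empty, then it is contractible.} Let $l_i$ and $u_i$ be the least and greatest elements of $H_i(x_i,k)$. Since $Y$ is non-empty, $\pi(\Z^2)$ consists of the integer points whose coordinate sum has the parity of $l_1+l_2$. The set $\pi(Y)$ consists of those of them that lie in
\[ [l_1-1,u_1+1]\times[l_2-1,u_2+1], \]
except for the four corners. Under $\pi$, grid steps become the steps $(\pm1,\pm1)$, and grid distance becomes distance in the maximum norm.

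Let $z\ne z'$ be in $\pi(Y)$. Step from $z$ towards $z'$ in each coordinate where they differ. If they agree in one coordinate, then they differ by at least two in the other, and in the agreeing coordinate we step in any direction that stays in the rectangle. The new point is closer to $z'$. If it were a corner, then $z$ and $z'$ would differ by one in some coordinate. By parity they would differ in both, and the new point would be $z'$, which is not a corner. So the new point is in $\pi(Y)$.

Thus any two points of $Y$ are joined within $Y$ by a shortest grid path. For points of $\Gamma$ such a path stays in $\Gamma$. Hence $X$ is connected and each of its columns is a segment. Consecutive columns are joined by a strip over their non-empty overlap, so $X$ is contractible.

{\bf The resolution:} A cell of $\Gamma$ is given by a subset $J$ of the two pairs $\mathsf t=\{00,11\}$ and $\mathsf s=\{10,01\}$, together with a vector $m\in\N^4$ with $|m|=k-d$, where $d=2+|J|$. Its vertices are obtained by adding to $m$ one type from each pair in $J$. Note that $J$ and $m$ determine $k$ and $h$. Let $C_J$ have as basis the triples $(x_1,x_2,m)$ for which this cell is in $X$, graded by $|m|$.

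Nodes and centers alternate along the edges of $X$, and $Q$ is a product set. It follows that the cell is in $X$ exactly when \eqref{eq:brick} holds for some brick in the corresponding row of this table. A side means a pair of adjacent corners.
\[
\begin{array}{c|c|c}
J&\text{first group}&\text{second group}\\ \hline
\emptyset&\{(1,1)\}&\text{all sides of }\{0,2\}^2\\
\{\mathsf t\}&\text{sides of }\{1,3\}^2\text{ at }(1,1)&\text{sides of }\{0,2\}^2\text{ at }(2,2)\\
\{\mathsf s\}&\text{sides of }\{1,3\}\times\{0,2\}\text{ at }(1,2)&\text{sides of }\{0,2\}\times\{1,3\}\text{ at }(2,1)\\
\{\mathsf t,\mathsf s\}&\{1,3\}\times\{2\}&\{2\}\times\{1,3\}
\end{array}
\]
So $C_J$ is the sum of the modules $B_d(F)$ in its row. The two groups have disjoint bases, because all elements of $H_1(x_1,k)$ have the same parity.

Suppose a group consists of $n\ge2$ sides of a square $F_0$. If \eqref{eq:brick} holds for two of them, then it holds for $F_0$, and hence for all of them. This gives an exact sequence
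\[ 0\to B_d(F_0)^{n-1}\to\bigoplus_FB_d(F)\to\sum_FB_d(F)\to0. \]
By (R1), every $C_J$ is linear.

The cellular boundary maps commute with translation, so they give a complex of $S'$-modules
\[ 0\to C_{\{\mathsf t,\mathsf s\}}(-2)\to\bigl(C_{\{\mathsf t\}}\oplus C_{\{\mathsf s\}}\bigr)(-1)\to C_\emptyset\to M(N)\to0. \]
In degree $(x,k,h)$ it is zero if $X$ is empty, and otherwise it is the augmented chain complex of $X$. It is therefore exact, and (R1) gives
\begin{equation}\label{eq:linear}
\reg_{S'}M(N)\le0.
\end{equation}

{\bf Deleting the two extra edges:} We claim that $S(N)$ is Koszul and that $\reg_{S(N)}L\le\reg_{S'}L$ for every $S(N)$-module $L$. Together with \eqref{eq:linear}, this says that $N$ is good.

We prove the claim for all pairs of good networks, by induction on the number $\nu\in\{0,1,2\}$ of factors that have no edge between their terminals. If $\nu=0$, then $S(N)=S'$. Otherwise, by symmetry, assume that $N_1$ has no edge $ac$.

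Let $\tilde N$ be the series composition of $N_1+ac$ and $N_2$. The network $N_1+ac$ is good by Lemma \ref{lem:parallel}. So the claim holds for $\tilde N$, which has the same $S'$ and a smaller $\nu$.

The series composition of the edge $ab$ with $N_2$ is a network from $a$ to $c$. It also has a smaller $\nu$, so it is good. Its parallel composition $W$ with $N_1$ is then good as well. As a graph, $W=N+ab$. Hence $R_W=S(N)$ and $S(W)=S(\tilde N)$. By Lemma \ref{lem:delete}, $S(N)$ is Koszul and
\[ \reg_{S(N)}L\le\reg_{S(\tilde N)}L\le\reg_{S'}L. \]
\end{proof}

\begin{corollary}[Theorem A]\label{cor:A}
The algebra $R_G$ is Koszul if and only if $G$ has no $K_4$-minor.
\end{corollary}

\begin{proof}
Koszul algebras are defined by quadrics, so one direction follows from (F1).

If $G$ has no $K_4$-minor, then each of its blocks is a network for a suitable choice of terminals \cite{Duf}. All networks are good, by Lemma \ref{lem:parallel} and Theorem \ref{thm:series}. So the cut algebras of the blocks are Koszul, by Lemma \ref{lem:delete}. The algebra $R_G$ is their Segre product, which is Koszul by Lemma \ref{lem:segre} with $r=1$.
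\end{proof}

\section{Sorting cuts along a tree}

Let $G$ be a simple graph with a vertex $b$ such that $G-b$ is a forest. For each component of $G-b$, keep one edge that joins it to $b$. Detach every other edge at $b$ and let it end in a new leaf, which we call \emph{grounded}. The result is a tree with root $b$.

The cuts of $G$ are the colorings of this tree by $\Z/2$ that are zero on the root and on the grounded leaves. The value of a cut on an edge is the sum of the colors of its ends. A \emph{ground path} from $v$ is a path from $v$ down to a grounded leaf, possibly of length zero. Two cuts have the same color at $v$ exactly when they differ on an even number of edges of such a path. We write $e=uv$ when $u$ is the parent of $v$.

\begin{definition}
Order the edges so that each comes after its ancestors. Let $<_b$ be the corresponding lexicographic order on cuts, with $0<1$. For an edge $e=uv$, put $\delta<_v\delta'$ if $\delta(e)>\delta'(e)$, or if $\delta(e)=\delta'(e)$ and $\delta<_u\delta'$.
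\end{definition}

This repeated stable sorting is similar to the positional Burrows--Wheeler transform \cite{Dur}. It takes the place of Ohsugi's parity-adjusted sorting for cycles \cite{O2}.

Let $e=uv$. If two cuts differ on some edge before $e$, then their order under $<_u$ depends only on their restrictions to the edges before $e$. Let $\rho_e(\delta)$ be the rank of the restriction of $\delta$ in this order. Give $q_\delta$ the weight
\[ w_e(\delta)=(1-\delta(e))\,\rho_e(\delta). \]
Compare monomials by degree, then by the weights $w_e$ in the order of the edges, and finally by any term order. Call a list \emph{sorted} if the product of any two of its members is the smallest monomial in its fiber.

\begin{lemma}\label{lem:inversion}
Let $e=uv$, and let $\delta<_u\delta'$ be members of a sorted list with $\delta(e)=1$ and $\delta'(e)=0$. Then $\delta$ and $\delta'$ agree on some ground path from $v$. In particular, they have the same color at $v$.
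\end{lemma}

\begin{proof}
Let $U$ be the set of vertices reached from $v$ by descending along edges where $\delta$ and $\delta'$ agree. Suppose that $U$ contains no grounded leaf, and change the colors on $U$ in both cuts. This is a swap, because the two cuts differ on every edge leaving $U$. It exchanges their values on $e$ and changes no earlier edge.

The cuts differ somewhere before $e$, since otherwise $\delta'<_u\delta$. So $\rho_e(\delta)<\rho_e(\delta')$. The swap lowers $w_e$ from $\rho_e(\delta')$ to $\rho_e(\delta)$ and preserves all earlier weights. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $\alpha$ and $\omega$ be the first and last members of a sorted list under $<_v$, and suppose that they agree on a ground path from $v$.
\begin{itemize}
\item[(i)] There is a ground path $P$ from $v$ on which $\alpha$ and $\omega$ agree, and on which every member differs from them in at most one edge.
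\item[(ii)] No list in the same fiber has more members whose color at $v$ differs from that of $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) by induction from the leaves. It is trivial if $v$ is grounded. Otherwise let $e=vv'$ be the first edge of the given path. If all members agree on $e$, then $<_{v'}$ and $<_v$ agree on the list. We can then put $e$ in front of the path found for $v'$.

Suppose that the members do not all agree on $e$, and that $\alpha(e)=\omega(e)=0$. By Lemma \ref{lem:inversion}, each member with value 1 on $e$ agrees with $\omega$ on a ground path from $v'$. Under $<_{v'}$ the first member is one of these, and the last member is $\omega$. By induction there is a ground path $P'$ from $v'$ on which every member differs from $\omega$ at most once.

The members with value 1 on $e$ have the same color as $\omega$ at $v'$, so they agree with $\omega$ on $P'$. Hence every member differs from $\omega$ at most once on $P=e+P'$. Since $\alpha$ and $\omega$ have the same color at $v$, they agree on $P$. The case $\alpha(e)=\omega(e)=1$ is the same, with $\alpha$ and $\omega$ exchanged and the orders reversed.

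For (ii), count the pairs of a member and an edge of $P$ on which that member differs from $\alpha$. This number depends only on the fiber. In any list, each member of the opposite color at $v$ contributes at least one. By (i), in our list these members contribute exactly one each, and the others contribute nothing.
\end{proof}

\begin{theorem}\label{thm:GB}
Every non-empty fiber contains exactly one sorted list. Consequently, $I_G$ has a quadratic Gr\"obner basis.
\end{theorem}

\begin{proof}
The smallest monomial of a fiber is sorted. Let $\Lambda$ and $\Lambda'$ be sorted lists in one fiber. Suppose that their restrictions to the edges before $e=uv$ agree as multisets. We show that the same holds with $e$ included.

Number both lists increasingly under $<_u$. Their $i$th members then agree before $e$, so they have the same color $c_i$ at $u$. Let $y_i$ and $y_i'$ be their values on $e$. By Lemma \ref{lem:inversion}, both $y$ and $y'$ are weakly increasing on each of the two classes $\{i:c_i=\gamma\}$.

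Suppose that $y\ne y'$. The two vectors have the same sum. So $y\ge y'$ on one class, say that of $\gamma$, and $y\le y'$ on the other class. There are $i$ in the first class and $j$ in the second with
\[ (y_i,y'_i)=(1,0),\qquad (y_j,y'_j)=(0,1). \]
After exchanging the lists and the classes if necessary, we may assume that $i<j$. At every position where $y$ and $y'$ differ, the color at $v$ is $\gamma+1$ in $\Lambda$ and $\gamma$ in $\Lambda'$. Thus $\Lambda'$ has more members of color $\gamma$ at $v$ than $\Lambda$ has.

In $\Lambda$, let $\alpha$ be the first member with value 1 on $e$, and let $\omega$ be the last member with value 0. These are the first and last members under $<_v$. Since $i<j$, Lemma \ref{lem:inversion} shows that $\alpha$ and $\omega$ agree on a ground path from $v$. It also shows that $\alpha$ has the same color at $v$ as the $j$th member, namely $\gamma+1$. This contradicts Lemma \ref{lem:tight}(ii). Hence $y=y'$, and by induction over the edges $\Lambda=\Lambda'$.

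Every monomial that is not the smallest in its fiber is therefore divisible by a quadratic initial monomial of $I_G$.
\end{proof}

\begin{corollary}[Theorem C]\label{cor:C}
If $G$ is glued along vertices and edges from graphs that each have a vertex on all of their cycles, then $I_G$ has a quadratic Gr\"obner basis.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:GB} to the pieces and (F1) to the gluings.
\end{proof}

\end{document}
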